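\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ff}{\mathfrak f}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vanishing thresholds for the Boussinesq equations]{Vanishing transition thresholds for the 2D Boussinesq equations around Couette flow in an infinite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

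\begin{abstract}
We study the two-dimensional Boussinesq system near Couette flow in $\R\times[-1,1]$, with Navier-slip walls, constant background temperature and any fixed Prandtl number. For compactly supported perturbations of Gevrey class $\frac1s$, $\frac12<s<1$, we prove global asymptotic stability when the initial vorticity is small \emph{independently of the viscosity} $\nu$ and the initial temperature has size $\nu^{\gamma}$, $\gamma>\frac23(1-s)$. Thus the vorticity exponent is zero and the temperature exponent can be arbitrarily close to zero, although the vorticity may grow to $\nu^{\gamma-\frac13}$ before it decays. We also prove that the temperature exponent zero is not attained: every nonzero temperature profile, at amplitude $C|\ln\nu|^{-1}$, causes norm inflation by a power of $\nu^{-1}$.
\end{abstract}
\maketitle

\section{Introduction}
A weakly heated fluid between two sliding walls is described by the Boussinesq equations. In the channel $\Omega=\R\times[-1,1]$ they read
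\begin{align*}
\begin{cases}
\pa_t v+v\cdot\na v+\na p=\nu\Delta v+\rho e_2,\qquad \operatorname{div}v=0,\\
\pa_t\rho+v\cdot\na\rho=\mu\Delta\rho .
\end{cases}
\end{align*}
We let the viscosity $\nu$ range over $(0,1)$ and keep the Prandtl number $\nu/\mu\in(0,\infty)$ fixed. The Couette flow $(y,0)$ with a constant temperature $\bar\rho$ is a steady state. Put $u=v-(y,0)$, $\theta=\rho-\bar\rho$ and $\om=\pa_yu^{(1)}-\pa_xu^{(2)}$. With Navier-slip walls held at temperature $\bar\rho$, we obtain
\begin{align}\label{bou}
\begin{cases}
\pa_t\om+y\pa_x\om+u\cdot\na\om-\nu\Delta\om=-\pa_x\theta,\\
\pa_t\theta+y\pa_x\theta+u\cdot\na\theta-\mu\Delta\theta=0,\\
u=(\pa_y\psi,-\pa_x\psi),\quad\Delta\psi=\om,\quad (\om,\theta,\psi)|_{y=\pm1}=0,\\
(\om,\theta)|_{t=0}=(\om^{in},\theta^{in}).
\end{cases}
\end{align}
Smooth data with compact support in the open channel give a unique global solution. The transition threshold problem \cite{TTRD,BGM} asks for the smallest exponents $(\gamma_1,\gamma_2)$ such that data of size $(\nu^{\gamma_1},\nu^{\gamma_2})$ in a given norm stay in the laminar regime.

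We first recall what is known in Sobolev spaces. On $\mathbb T\times\R$, the works \cite{DWZ,ZZ,NZ} successively lowered the exponents to $(\frac13,\frac23)$, and $(\frac13+,\frac23+)$ was reached on $\R^2$ in \cite{CWY}. Channels with no-slip walls are treated in \cite{MZZ,LWZ}. In the infinite channel with Navier-slip walls, the exponent for the Navier--Stokes equations was lowered from $\frac12+$ in \cite{AB} to $\frac13$ in \cite{CLM}. For \eqref{bou} itself, Zhang--Zhong--Zi \cite{ZZZ} proved stability at $(\frac13,\frac56)$ and discussed improvements of the second exponent. The closest work to ours is that of Chen--Jin--Li--Miao \cite{CJLM}, which allows data of size $(\nu^{\frac13},\nu^{\frac23}|\ln\nu|^{-4})$.

For homogeneous fluids that are periodic in $x$, Gevrey regularity removes the dependence on $\nu$. This goes back to the inviscid damping theorem of Bedrossian--Masmoudi \cite{BM} and its viscous version \cite{BMV}. For the periodic channel, see \cite{IJ,HIZ} when $\nu=0$ and Bedrossian--He--Iyer--Wang \cite{BHIW} when $\nu>0$. Gevrey results with buoyancy include \cite{MSZ}, at fixed viscosity, and \cite{BBCD}, for a stably stratified inviscid fluid over a long finite time. In the infinite channel, Guo--Luo \cite{GL} proved damping for the Euler equations when the vorticity perturbation has a favorable sign.

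We ask whether any power of $\nu$ is needed for \eqref{bou} once the data are smooth enough. We find that the vorticity needs none, that the temperature needs only an arbitrarily small one, and that the temperature must nevertheless tend to zero with $\nu$.

We measure the data and the solution by
\begin{align*}
\|h\|_{\mathcal G}&=\sup_{\xi\in\R^2}e^{\lambda_0\jb\xi^s}|\hat h(\xi)|,\\
\mathcal N(t)&=\|(u,\theta)\|_{L^2}+\|\pa_x(u,\theta)\|_{L^2}+\|(\pa_y+t\pa_x)(u,\theta)\|_{L^2}.
\end{align*}
Thus $\mathcal N$ is the $H^1$ norm of $(u,\theta)$ in the frame moving with the Couette flow.

\begin{theorem}\label{th1}
Let $\frac12<s<1$, $\frac23(1-s)<\gamma\le\frac13$ and $\lambda_0,\sigma>0$, and let $\mathcal O\subset\R\times(-1,1)$ be compact. There are $\e_0,c,C>0$, independent of $\nu\in(0,1)$, with the following property. If $\om^{in},\theta^{in}$ are supported in $\mathcal O$ and
\begin{align*}
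\|\om^{in}\|_{\mathcal G}\le\e,\qquad\|\theta^{in}\|_{\mathcal G}\le\e\nu^\gamma,\qquad \e\le\e_0,
\end{align*}
then $\mathcal N(t)\le C\e$ for all $t\ge0$. Moreover, with $L=(1+\nu t^3)^{\frac12}$, we have the enhanced dissipation and inviscid damping estimates
\begin{align*}
\|\theta\|_{L^2}&\le C\e\jb t^\sigma e^{-c\nu t}\,\nu^\gamma L^{-\frac12},\\
\|\om\|_{L^2}&\le C\e\jb t^\sigma e^{-c\nu t}\,(1+\nu^\gamma tL^{-1})L^{-\frac12},\\
\|u^{(1)}\|_{L^\infty}+\jb t\|u^{(2)}\|_{L^\infty}&\le C\e\jb t^{\sigma}e^{-c\nu t}\,(\jb t^{-1}+\nu^\gamma L^{-1}).
\end{align*}
\end{theorem}

Since $\nu^{\frac13}t\le L$, the choice $\gamma=\frac13$ gives a basin independent of the viscosity for the Navier--Stokes equations in the infinite channel.

\begin{corollary}
Let $\frac12<s<1$ and $\theta^{in}=0$. If $\om^{in}$ is supported in $\mathcal O$ and $\|\om^{in}\|_{\mathcal G}\le\e\le\e_0$, then, uniformly in $\nu\in(0,1)$ and for $j=1,2$,
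\begin{align*}
\|\om\|_{L^2}\le C\e\jb t^\sigma(1+\nu t^3)^{-\frac14}e^{-c\nu t},\qquad
\|u^{(j)}\|_{L^\infty}\le C\e\jb t^{-j+\sigma}e^{-c\nu t}.
\end{align*}
\end{corollary}

Every small $\gamma>0$ is admissible in Theorem \ref{th1} once $s$ is close to $1$. The value $\gamma=0$ is never admissible, and it fails for every nonzero profile.

\begin{theorem}\label{th2}
Let $0\ne\theta_0\in C_c^\infty(\R\times(-1,1))$. There is $\nu_0>0$ such that the following holds for $\nu<\nu_0$. If $\om^{in}\in C_c^\infty(\R\times(-1,1))$, $\|\om^{in}\|_{L^4}\le1$, and
\begin{align*}
\theta^{in}=\vartheta\theta_0,\qquad \frac{24\|\theta_0\|_{L^3}^3}{\|\theta_0\|_{L^4}^4}\,|\ln\nu|^{-1}\le\vartheta\le1,
\end{align*}
then $\sup_{0\le t\le\nu^{-1/4}}\mathcal N(t)\ge\nu^{-\frac1{100}}$.
\end{theorem}

\begin{remark}
For $\gamma<\frac13$, the solutions in Theorem \ref{th1} need not stay close to the Couette vorticity. Their vorticity can reach the size $\nu^{\gamma-\frac13}\gg1$; see Remark \ref{rem-large}.
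\end{remark}

\begin{remark}
The results in Sobolev spaces quoted above need less regularity and no support condition, so Theorem \ref{th1} does not contain them. We do not claim that $\frac23(1-s)$ is optimal for a fixed $s$. The two theorems show that the infimum of the admissible temperature exponents over all Gevrey classes is $0$, and that it is not attained.
\end{remark}

\textbf{The Main Ideas and Outline.} There are three obstacles. The vorticity becomes large. The wave number $k$ is continuous, so every time is a critical time $t=\eta/k$ and echoes cannot be treated one after another. Finally, long waves survive until they have diffused to the walls. We separate two regimes at $T_*=2\nu^{\kappa-1}$, where $\kappa>0$ is small.

\medskip\noindent\textbf{\emph{Interior regime.}} For $t\le T_*$ we cut the solution off near the walls (Section \ref{s-loc}) and run a bootstrap argument (Sections \ref{s-mult} and \ref{s-short}).

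\textbf{I.} The cutoff produces errors of size $e^{-c/(\nu t)}$. Gaussian smallness near the walls is also central to \cite{BHIW}. Here we simply truncate the Gevrey exponent at the height $c_0/(\nu t)$, so that no Gevrey estimate is needed near the walls. The truncation level decreases at the rate $c_0/(\nu t^2)$, which turns out to dominate the growth of all frequencies above it.

\textbf{I\!I.} As in \cite{BM}, the Gevrey radius decreases and resonant modes carry extra weight. In place of a weight built from an echo chain, we use the explicit symbol $(\jb{k,\eta-kt}+\Gamma)^{-\frac32}$, where $\Gamma$ is the frequency divided by the Gevrey exponent. The temperature carries one more power of the base, in the spirit of the symmetrization in \cite{BBCD}. With the power $\frac32$ and the Reynolds-stress cancellation, all dangerous interactions reduce to two kernels of operator norm about $t^{-1}$. This gain pays for the large vorticity.

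\textbf{I\!I\!I.} The Gevrey energy may grow like $t^8$, and its radius may shrink like $t^{-\delta}$. It serves only to discard frequencies above $t^{4\delta}$. The decay rates come from a pointwise Fourier estimate with finitely many derivatives.

\medskip\noindent\textbf{\emph{Long-time regime.}} At time $T_*$ the solution is essentially concentrated on $|k|\le\nu^{1-2\kappa}$. It is then small enough for a direct iteration in the channel (Section \ref{s-long}).

\medskip\noindent\textbf{\emph{Instability.}} As long as $\mathcal N$ is moderate, warm fluid rises on average with speed $\theta/t$. The displacement $\theta\ln t$ cannot exceed the width of the channel. Section \ref{s-inst} turns this into a virial argument. Boundedness of the potential energy was used to force growth, in other settings, in \cite{KPY}.

\medskip\noindent{\bf Notations.} We write $\jb\xi=(1+|\xi|^2)^{\frac12}$. The Fourier transform is $h_k$ in the horizontal variable and $\hat h$ in both variables, and $\Delta^{-1}$ is the Dirichlet inverse in $\Omega$. Constants in $\ls$ and $\approx$ may depend on the fixed parameters, but not on $\nu,\e,t$, the frequencies, or the constant $C_*$ below. A letter $C$ without subscript \emph{in an exponent} is a numerical constant, independent of all parameters.

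In Sections \ref{s-loc}--\ref{s-long} we translate time so that the initial time is $t=1$. This does not affect the form of Theorem \ref{th1}. We choose $\kappa\ll\gamma\min\{1,\sigma\}$ so that
\begin{align*}
\alpha:=1-3(\gamma-\kappa)\in[3\kappa,2s-1),
\end{align*}
and put $\beta=\frac12\kappa(1-\alpha)$. Then we choose, in this order, $\delta\ll\min\{\beta,2s-1-\alpha\}$, a large integer $N$, a large $C_*$ and a small $\e_0$. We set $\e_*=C_*\e$ and may assume $\e_*^2\le\e$. For $\xi=(k,\eta)$, let
\begin{align*}
\zeta=\eta-kt,\qquad P=\jb{k,\zeta},\qquad Q=\jb{kt},\qquad\Lambda=1+\nu k^2t^3.
\end{align*}
Note that $\jb\xi^{-1}Q\ls P\ls\jb\xi Q$. In convolutions $\xi=\xi'+\xi_1$, and for a function $F$ of the frequency we abbreviate $F'=F(\xi')$ and $F_1=F(\xi_1)$.

\section{Localization away from the walls}\label{s-loc}
Fix $d>0$ with $\mathcal O\subset\{|y|\le1-8d\}$, and fix $\bar s\in(s,1)$. Let $\chi(y),\tilde\chi(y)$ be cutoffs of Gevrey class $1/\bar s$ with values in $[0,1]$, such that
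\begin{align*}
\chi&=1\ \text{ for }|y|\le1-5d,&\chi&=0\ \text{ for }|y|\ge1-4d,\\
\tilde\chi&=1\ \text{ for }|y|\le1-2d,&\tilde\chi&=0\ \text{ for }|y|\ge1-d.
\end{align*}
Let $\tilde\psi=\Delta^{-1}(\chi\om)$ and $\tilde u=(\pa_y\tilde\psi,-\pa_x\tilde\psi)$, and define on $\R^2$
\begin{align*}
(f,g,\phi)(t,z,y)=(\chi\om,\chi\theta,\tilde\chi\tilde\psi)(t,z+ty,y).
\end{align*}
With $\{\phi,h\}=\pa_y\phi\,\pa_zh-\pa_z\phi\,\pa_yh$ and $\Delta_t=\pa_z^2+(\pa_y-t\pa_z)^2$, we have
\begin{align}\label{loc}
\begin{cases}
\pa_tf+\{\phi,f\}-\nu\Delta_tf+\pa_zg=\mathcal E_\om,\\
\pa_tg+\{\phi,g\}-\mu\Delta_tg=\mathcal E_\theta.
\end{cases}
\end{align}
In the original variables,
$\mathcal E_\om=u^{(2)}\om\,\pa_y\chi-\nu[\Delta,\chi]\om-(u-\tilde u)\cdot\na(\chi\om)$,
and $\mathcal E_\theta$ is the same expression with $(\theta,\mu)$ in place of $(\om,\nu)$. Let $\lambda=\min\{1,\lambda_0/4\}$. Since $\jb\xi\le2P$ at $t=1$,
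\begin{align}\label{data}
|\hat f(1,\xi)|+\nu^{-\gamma}|\hat g(1,\xi)|\le2\e e^{-2\lambda\jb\xi^s}.
\end{align}

\begin{lemma}\label{lem-rough}
For $1\le t\le2/\nu$ and every $n$,
\begin{align*}
\|(\om,\theta)\|_{H^2(\Omega)}+\|\jb x^n(\om,\theta)\|_{L^2(\Omega)}+\|(\om,\theta,u)\|_{H^n(|y|\le1-d)}\le C_n\e\nu^{-C_n}.
\end{align*}
\end{lemma}
\begin{proof}
The $L^q$ norms of $\theta$ do not increase. Integrating the buoyancy term by parts and using elliptic regularity, we get
\begin{align}\label{L4}
\tfrac d{dt}\|\om\|_{L^q}^2\ls\nu^{-1}\|\theta\|_{L^q}^2\quad(q=2,4),\qquad\|u\|_{L^\infty}\ls\|u\|_{W^{1,4}}\ls\|\om\|_{L^4}.
\end{align}
The energy inequality also bounds $(\om,\theta)$ in $L^2_tH^1$. Regard each equation of \eqref{bou} as a heat equation with a force $F$. This force vanishes on the walls, and
$\|F\|_{H^j}\ls(1+\|u\|_{W^{1,4}})\|(\om,\theta)\|_{H^{j+1}}$ for $j=0,1$.
A force in $L^2_tH^j$ gives a solution in $L^\infty_tH^{j+1}\cap L^2_tH^{j+2}$, at the cost of a power of $\nu$. Two such steps yield the $H^2$ bound. For $j\ge2$ we repeat the step on shrinking strips, using interior elliptic regularity for $u$ and the algebra property of $H^j$. Finally, for $h\in\{\theta,\om\}$,
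\begin{align*}
\tfrac d{dt}\|\jb x^jh\|_{L^2}^2\ls(1+\|u\|_{L^\infty})\|\jb x^{j-\frac12}h\|_{L^2}^2+\mathbf 1_{h=\om}\,\nu^{-1}\|\jb x^j\theta\|_{L^2}^2 .
\end{align*}
Induction on $j=\frac12,1,\frac32,\dots$ gives the moments.
\end{proof}

\begin{lemma}\label{lem-wall}
There is $c_0>0$, depending only on $d$ and $\nu/\mu$, with the following property. If $T\le T_*$ and $\int_1^T\|u^{(2)}\|_{L^\infty}dt\le d$, then for $t\in[1,T]$ and every $n$,
\begin{align}
\|(\mathcal E_\om,\mathcal E_\theta)\|_{W^{n,1}}&\le C_n\e\nu^ne^{-c_0/(\nu t)},\label{err}\\
\|(1-\chi)(\om,\theta)\|_{H^{7/4}(\Omega)}&\le C_n\e\nu^n,\label{ext}\\
\|(f,g)\|_{W^{n,1}}&\le C_n\e\nu^{-C_n}.\label{poly}
\end{align}
The bound \eqref{poly} does not need the hypothesis on $u^{(2)}$.
\end{lemma}
\begin{proof}
Interpolation in Lemma \ref{lem-rough} shows that $\jb x^2(\om,\theta)$ is $O(\e\nu^{-C_n})$ in $H^n(|y|\le1-2d)$. The same then holds for $\jb x^2\mathcal E_\om$ and $\jb x^2\mathcal E_\theta$. On a strip $\|h\|_{L^1}\ls\|\jb xh\|_{L^2}$, and the change of variables costs powers of $t\le2/\nu$. This proves \eqref{poly}.

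Let $\bar\nu=\max\{\nu,\mu\}$ and $b>0$. For $h\in\{\theta,\om\}$, the energy estimate with weight $e^{\pm2by}$ gives
\begin{align*}
\tfrac12\tfrac d{dt}\|e^{\pm by}h\|_{L^2}^2\le(b\|u^{(2)}\|_{L^\infty}+\bar\nu b^2)\|e^{\pm by}h\|_{L^2}^2+\mathbf 1_{h=\om}\,\nu^{-1}\|e^{\pm by}\theta\|_{L^2}^2.
\end{align*}
Hence $\|e^{\pm by}(\om,\theta)\|_{L^2}\ls\e\nu^{-1}e^{b(1-7d)+\bar\nu b^2t}$. For a given $t$ we take $b=d/(2\bar\nu t)$ and find
\begin{align*}
\|(\om,\theta)\|_{L^2(|y|\ge1-6d)}\ls\e\nu^{-1}e^{-8c_0/(\nu t)},\qquad c_0=\frac{d^2\nu}{32\bar\nu}.
\end{align*}
Since $\nu t\le2\nu^\kappa$, any positive power of $e^{-c_0/(\nu t)}$ absorbs any power of $\nu^{-1}$. Interpolation with the $H^2$ bound gives \eqref{ext}. Also $\|u-\tilde u\|_{L^2}\ls\|(1-\chi)\om\|_{L^2}$. So, up to powers of $\nu$, the errors are $O(\e e^{-8c_0/(\nu t)})$ in $H^{-1}$. By two interpolations they are $O(\e e^{-4c_0/(\nu t)})$ in $H^n$, and $O(\e e^{-2c_0/(\nu t)})$ in $\jb x^{-1}H^n$. This gives \eqref{err}.
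\end{proof}

Lemma \ref{lem-ell} in the appendix gives
\begin{align}\label{BS}
|\hat\phi+P^{-2}\hat f|\ls P^{-3}\ff,\qquad\ff:=|\hat f|+e^{-c|\eta|^{\bar s}}*_\eta|\hat f|.
\end{align}
Every weight used below changes by a factor $\ls\jb\tau^ne^{|\tau|^s}$, for some $n$, when $\eta$ is shifted by $\tau$. Since $\bar s>s$, \emph{weighted $L^2$ and $L^\infty$ bounds for $\hat f$ also hold for $\ff$}.

Let $\xi'\times\xi_1=k'\eta_1-\eta'k_1=\xi'\times\xi$. Then
\begin{align}\label{br}
\widehat{\{\phi,h\}}(\xi)=\frac1{4\pi^2}\int_{|\xi'|\le|\xi_1|}(\xi'\times\xi_1)\,(\hat\phi'\hat h_1-\hat\phi_1\hat h')\,d\xi',
\end{align}
and the same formula holds with the region $|k'|\le|k_1|$. For $h=f$ there is a cancellation.

\begin{lemma}\label{lem-null}
We have $\displaystyle|\hat\phi'\hat f_1-\hat\phi_1\hat f'|\ls\frac{P}{P'P_1\min\{P',P_1\}}\,\ff'\ff_1$.
\end{lemma}
\begin{proof}
By \eqref{BS}, the left side is at most a constant times $(|P'^{-2}-P_1^{-2}|+\min\{P',P_1\}^{-3})\ff'\ff_1$. Use $|P'-P_1|\le P$ and its consequence $\max\{P',P_1\}\le2P\min\{P',P_1\}$.
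\end{proof}

\section{Preliminaries for the energy estimate}\label{s-mult}
Define the truncated Gevrey exponent and the associated symbols by
\begin{gather*}
W=\min\Big\{\lambda t^{-\delta}\jb\xi^s,\frac{c_0}{\nu t}\Big\},\qquad w=1+W,\qquad\Gamma=\frac{4\jb\xi}{\delta w},\\
D=P+\Gamma,\qquad r=\frac DP\ge1,\qquad K=1+\frac{\jb\xi}t.
\end{gather*}
We call $\xi$ \emph{truncated} if $W=c_0/(\nu t)$. The multipliers for $f$ and $g$ are
\begin{align*}
A=e^WMD^{-\frac32},\qquad B=e^WMD^{-\frac12},\qquad\ln M=\frac\eta{\jb\xi}\int_0^{\zeta/K}\jb\tau^{-1-\delta}d\tau .
\end{align*}
The factor $M\approx1$ is a ghost weight in the sense of \cite{Al}.

We record three elementary facts. First, $kt=\eta-\zeta$ and $t\ge1$ give
\begin{align}\label{KP}
K\le3P,\qquad P\le K+2|\zeta|.
\end{align}
Second, each $F\in\{w,\Gamma,K\}$ is nondecreasing in $|\xi|$, while $F/\jb\xi$ is nonincreasing. Thus
\begin{align}\label{slow}
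|\ln F-\ln F_1|\le|\ln\jb\xi-\ln\jb{\xi_1}|\le\ln(2\jb{\xi'}).
\end{align}
Third, $(X+Y)^s\le X^s+sY^s$ for $0\le Y\le X$, and therefore
\begin{align}\label{sub}
W\le W_1+sW'\qquad\text{if }|\xi'|\le|\xi_1|.
\end{align}
Indeed, this is trivial if $\xi_1$ is truncated, and otherwise $\xi'$ is not truncated either.

\begin{lemma}\label{lem-dt}
For $J\in\{A,B\}$ and almost every $t$,
\begin{align*}
-\pa_t\ln J-\frac{|k|}{2D}\ge\frac{\delta}{64}\,\frac{w(1+t^{-\delta}r)}t-\frac8t.
\end{align*}
\end{lemma}
\begin{proof}
We have $-\pa_tW\ge\delta W/t$, hence $\pa_t\Gamma\ge0$ and $\pa_tD\ge-|k|$. Also
\begin{align*}
\frac{|k|}D\le\frac1t\Big(\frac{|\zeta|}P+\frac{|\eta|}\Gamma\Big)\le\frac1t\Big(1+\frac{\delta w}4\Big).
\end{align*}
So the left side of the claim is at least $\frac{\delta w}{2t}-\frac3t-\pa_t\ln M$.

Let $\varphi=K^\delta(K^2+\zeta^2)^{-\frac{1+\delta}2}$. By \eqref{KP}, $\varphi\le3/P$. Since $|\pa_t\ln K|\le1/t$ and $t\eta k=\jb\xi^2-\jb k^2-\eta\zeta\ge\jb\xi(\jb\xi-P)$, we get
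\begin{align*}
-\pa_t\ln M\ge\frac{\eta k}{\jb\xi}\varphi-\frac1t\ge\frac{\varphi\jb\xi-4}t\ge\frac{\jb\xi}{16t^{1+\delta}P}-\frac5t.
\end{align*}
The last step is trivial if $P>\jb\xi$. Otherwise it follows from $(K^2+\zeta^2)^{\frac12}\le4P\le4tK$. It remains to note that $wr=w+4\jb\xi/(\delta P)$.
\end{proof}

\begin{lemma}\label{lem-comm}
Suppose that $|\xi'|\le\min\{|\xi|,|\xi_1|\}$ and $4P'\le\min\{P,P_1\}$. Then $w\approx w_1$, $P\approx P_1$, $r\approx r_1$, and for $J\in\{A,B\}$,
\begin{align*}
|J^2-J_1^2|\ls JJ_1e^{sW'}\Big(\frac{w|\xi'|}{\jb\xi}+\frac{P'}P\Big).
\end{align*}
\end{lemma}
\begin{proof}
We have $\jb\xi\approx\jb{\xi_1}$ and $P\approx P_1$, so \eqref{slow} gives the other comparisons. It also gives $|W-W_1|\ls w|\xi'|/\jb\xi$ and $|\ln D-\ln D_1|\ls|\xi'|/\jb\xi+P'/P$. The last bound holds for $\ln M$ too. Indeed, $\eta/\jb\xi$ has gradient $O(\jb\xi^{-1})$, and the integral in $\ln M$ is Lipschitz in $\ln K$. Its $\zeta$-derivative is $O((K+|\zeta|)^{-1})$, which is $O(P^{-1})$ between $\zeta$ and $\zeta_1$ by \eqref{KP}. Finally, $|\ln J-\ln J_1|\le sW'+O(1)$ by \eqref{sub}. The inequality $|\sinh X|\le|X|e^{|X|}$ concludes the proof.
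\end{proof}

The next lemma expresses that the resonant wave numbers form a set of measure about $t^{-1}$.

\begin{lemma}\label{lem-ker}
The kernels $\mathcal K_a(\xi,\xi_1)=\jb{\xi'}^{-4}P'^{-1}$ and $\mathcal K_b(\xi,\xi_1)=\jb{\xi'}^{-4}(PP_1)^{-\frac12}$ define operators on $L^2(\R^2)$ of norm $\ls t^{\delta-1}$.
\end{lemma}
\begin{proof}
Use the coordinates $(\eta,\zeta)$, in which $d\xi=t^{-1}d\eta\,d\zeta$ and $\jb{\xi'}^{-4}\ls\jb{\eta'}^{-2}\jb{\zeta'/t}^{-2}$. Then $\mathcal K_a$ is a convolution kernel with $L^1$ norm $\ls t^{-1}\ln(2t)$. The kernel $\mathcal K_b$ is bounded by the product of $\jb{\eta'}^{-2}$ and $\jb{(\zeta-\zeta_1)/t}^{-2}\jb\zeta^{-\frac12}\jb{\zeta_1}^{-\frac12}$. By Young's inequality, the square of the Hilbert--Schmidt norm of the second factor is at most
$\|\jb{\cdot/t}^{-4}\|_{L^{1/(2\delta)}}\|\jb\cdot^{-1}\|_{L^{1/(1-\delta)}}^2\ls t^{2\delta}$.
\end{proof}

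\section{\texorpdfstring{Estimates for the system \eqref{loc} in the case $t\le T_*$}{Estimates in the interior regime}}\label{s-short}
Define
\begin{align*}
\mathcal H^2=\|A\hat f\|_{L^2}^2+\|B\hat g\|_{L^2}^2,\qquad a=Q^\kappa+\nu^{\gamma-\kappa}\min\{Q,\nu^{-\frac13}\}.
\end{align*}
As a function of $Q$, $a$ is nondecreasing and $a/Q$ is nonincreasing. Since $\nu t\le2$, we have $\Lambda\gtrsim\nu tQ^2\ge\nu Q^3/\jb k$. Together with the definition of $\alpha$, this gives
\begin{align}\label{a}
1\le a\le2Q^\alpha,\qquad\nu^\gamma Q\Lambda^{-1}\ls\jb ka.
\end{align}

\begin{proposition}\label{prop-boot}
Let $T\le T_*$, and assume that on $[1,T]$
\begin{align}\label{boot}
\int_1^T\|u^{(2)}\|_{L^\infty}dt\le d,\qquad\mathcal H\le\e_*t^8,\qquad|\hat f|\le\e_*a\jb\xi^{-N}.
\end{align}
Then $\int_1^T\|u^{(2)}\|_{L^\infty}dt\ls\e$, $\mathcal H\ls\e t^8$ and $|\hat f|\ls\e a\jb\xi^{-N}$ on $[1,T]$. Moreover, the estimates of Theorem \ref{th1} hold on $[1,T]$.
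\end{proposition}

For fixed $\nu$ the exponent $W$ is bounded, so by Section \ref{s-loc} the quantities in \eqref{boot} are finite and continuous in time. By \eqref{data}, the bounds hold strictly at $t=1$. For large $C_*$ and small $\e_0$, the proposition therefore extends \eqref{boot} to $T=T_*$. In the rest of this section we assume \eqref{boot}.

\subsection{High frequencies}
\begin{lemma}\label{lem-high}
Let $\Xi=1+t^{-2\delta}|\xi|$. For every $\varsigma\in(0,1)$ and $n\ge0$,
\begin{align*}
e^{\varsigma W}\Xi^n(|\hat f|+|\hat g|)\le C_{\varsigma,n}\e t^C.
\end{align*}
In particular, $|\hat f|\ls\e\jb\xi^{-N}$ whenever $\jb\xi\ge t^{4\delta}$.
\end{lemma}
\begin{proof}
Put $\mathsf w=e^{\varsigma W}\Xi^n$. We first show that
\begin{align}\label{highL2}
\|\mathsf w\jb\xi(\hat f,\hat g)\|_{L^2}\ls\e_*t^{11}.
\end{align}
Since $D\ls t\jb\xi$, \eqref{boot} gives $\|e^W\jb\xi^{-2}(\hat f,\hat g)\|_{L^2}\ls\e_*t^{10}$. If $\xi$ is not truncated, then $W\ge\lambda(t^{-2\delta}|\xi|)^s$, so $\Xi^n\jb\xi^3\le t\,\Xi^{n+3}\ls te^{(1-\varsigma)W}$. On the truncated set $W$ is a constant, at least $\frac12c_0\nu^{-\kappa}$. There we use H\"older's inequality between the last $L^2$ bound, raised to the power $\frac{1+\varsigma}2$, and \eqref{poly}. The spare factor $e^{-\frac{1-\varsigma}2W}$ absorbs the power of $\nu$. This proves \eqref{highL2}.

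The weight $\mathsf w$ is submultiplicative and nonincreasing in $t$. By \eqref{BS}, \eqref{highL2} and the Cauchy--Schwarz inequality, $\mathsf w|\widehat{\{\phi,h\}}|\ls\e_*^2t^{22}$ for $h=f,g$. Duhamel's formula, \eqref{data} and \eqref{err} now give the bound for $g$. They then give the bound for $f$, since $|k|\le t\,\Xi$. For the last statement, use $\Xi\ge\jb\xi^{\frac12}$ and take $n$ large.
\end{proof}

\subsection{Pointwise estimates}
We write $F\la G$ if $|F|\ls t^{C\delta}\jb\xi^{C-N}G$.

\begin{lemma}\label{lem-low}
We have $\hat f\la\e(1+\nu^\gamma t)$ and
\begin{align}\label{low}
\hat f\la\e a\Lambda^{-2},\qquad\hat g\la\e\nu^\gamma\Lambda^{-2}.
\end{align}
\end{lemma}
\begin{proof}
\textbf{Step 1: Transport estimates.} By \eqref{BS}, \eqref{a} and \eqref{boot}, $|\hat\phi|\ls\e_*Q^{\alpha-2}\jb\xi^{2-N}$. Since $\int Q^{\alpha-2}dk\ls t^{-1}$, we get $\|\phi\|_{W^{N-4,\infty}}\ls\e_*/t$. We differentiate \eqref{loc} and use that incompressible transport with diffusion contracts $L^1$. For small $\e_*$, Gronwall's inequality and \eqref{err} give
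\begin{align*}
\|g\|_{W^{N-5,1}}\ls\e\nu^\gamma t^\delta,\qquad\|f\|_{W^{N-6,1}}\ls\e t^\delta(1+\nu^\gamma t).
\end{align*}
This proves the first claim. With \eqref{boot}, it also proves the case $j=0$ of
\begin{align}\label{ind}
\hat f\la\e_*a\Lambda^{-j},\qquad\hat g\la\e_*\nu^\gamma\Lambda^{-j}.
\end{align}

\textbf{Step 2: The nonlinear terms.} We claim that \eqref{ind} for $j\in\{0,1\}$ implies
\begin{align}\label{NL}
\widehat{\{\phi,g\}}\la\e_*^2\nu^\gamma\Lambda^{-j}t^{-1},\qquad\widehat{\{\phi,f\}}\la\e_*^2a\Lambda^{-j}\big(|k|t^{-1}+t^{\alpha-2}\big).
\end{align}
Fixed powers of $\jb{\xi'}\jb{\xi_1}$ are harmless, because $\jb{\xi'}^{-n}\jb{\xi_1}^{-n}\ls\jb\xi^{4-n}\jb{\xi'}^{-4}$. So we may replace each $P$ by the corresponding $Q$, and $|\xi'\times\xi|$ by $|k|+|k'|$.

The first bound follows from $\hat\phi\la\e_*Q^{\alpha-2}\Lambda^{-j}$ and $\Lambda\ls\Lambda'\Lambda_1$. For the second we use \eqref{br} on the region $|k'|\le|k_1|$. There $Q\le2Q_1$, so $a_1Q/Q_1\le2a$ and $\Lambda\le4\Lambda_1$. Lemma \ref{lem-null} then leads to the integrand
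\begin{align*}
(|k|+|k'|)\frac{Q}{Q_1Q'^2}\,a'a_1\Lambda_1^{-j}\jb{\xi'}^{-4}\ls a\Lambda^{-j}(|k|+|k'|)Q'^{\alpha-2}\jb{\xi'}^{-4}.
\end{align*}
As $0<\alpha<1$, integration in $\xi'$ gives \eqref{NL}.

\textbf{Step 3: Dissipation.} Let $S(t,\tau)=\exp(-\tilde\nu\int_\tau^t(k^2+\zeta^2))$ with $\tilde\nu\in\{\nu,\mu\}$. Since $\zeta$ is affine in time, $\int_\tau^t\zeta^2\ge\frac14(t-\tau)\zeta(t)^2$. Either $|\zeta(t)|\ge\frac12|k|t$, or $\Lambda\ls\jb\xi^2$. In both cases
\begin{align*}
S(t,\tau)\ls\jb\xi^4\big(1+\nu(t-\tau)k^2t^2\big)^{-2}.
\end{align*}
Separating $\tau\le t/2$ from $\tau\ge t/2$, we obtain for $j=0,1$
\begin{align*}
S(t,1)+\int_1^tS(t,\tau)\Lambda(\tau)^{-j}\frac{d\tau}\tau\ls\jb\xi^4t^\delta\Lambda(t)^{-j-1}.
\end{align*}
Duhamel's formula with \eqref{NL} and \eqref{err} gives $\hat g\la\e\nu^\gamma\Lambda^{-j-1}$. By \eqref{a}, $k\hat g\la\e a\Lambda^{-j}t^{-1}$. Since $a$ is nondecreasing in time, Duhamel's formula then gives $\hat f\la\e a\Lambda^{-j-1}$. Taking $j=0$ and then $j=1$ proves \eqref{low}.
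\end{proof}

We now remove the loss $t^{C\delta}\jb\xi^C$.

\begin{lemma}\label{lem-sharp}
We have $|\hat f|\ls\e a\jb\xi^{-N}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-high} we may assume $t\ge t_0:=\jb\xi^{1/(4\delta)}$, and we know that $|\hat f(t_0,\xi)|\ls\e\jb\xi^{-N}$. At times $\tau\ge t_0$ we have $\jb\xi\le\tau^{4\delta}$. Duhamel's formula from $t_0$, with \eqref{NL}, \eqref{low} and \eqref{err}, gives
\begin{align*}
\jb\xi^N|\hat f(t)|\ls\e+\e\int_{t_0}^t\tau^{C\delta}\Big(a(t)\big(|k|\tau^{-1}+\tau^{\alpha-2}\big)+\frac{\nu^\gamma|k|}{\Lambda(\tau)}\Big)d\tau.
\end{align*}
Here $\nu^\gamma\int_0^t|k|\Lambda^{-1}d\tau\ls\nu^\gamma\min\{|k|t,(|k|/\nu)^{\frac13}\}\le\nu^\kappa\jb ka$, and $\nu^\kappa t^{C\delta}\ls1$. Adding the two bounds for $\hat f$ in Lemma \ref{lem-low}, we find a numerical constant $C_1$ such that
\begin{align*}
\jb\xi^N|\hat f|\ls\e\min\big\{a(1+|k|t^{C_1\delta}),\ t^{C_1\delta}a\Lambda^{-1},\ t^{C_1\delta}(1+\nu^\gamma t)\big\}.
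\end{align*}
The first entry suffices if $|k|\le t^{-C_1\delta}$, and the second if $\Lambda\ge t^{C_1\delta}$. In the remaining case $\nu t^3\le t^{3C_1\delta}$, so $\min\{Q,\nu^{-\frac13}\}\ge t^{1-C_1\delta}$. As $\nu^{-1}\gtrsim t$, this gives $a\gtrsim t^{\kappa-C_1\delta}(1+\nu^\gamma t)$. The third entry then suffices, because $2C_1\delta\le\kappa$.
\end{proof}

The energy estimate needs pointwise bounds with an exponential weight.

\begin{lemma}\label{lem-H}
Let $H=e^{sW}(\ff+P|\hat g|)$. Then
\begin{gather}
\int e^{sW}\jb\xi^4|\hat\phi|\,d\xi\ls\frac{\e_*}t,\label{lip}\\
H\ls\e_*t^{C\delta}\jb\xi^{-10}\min\Big\{t^\alpha,\frac{t^{-\beta}}{\nu tP}\Big\}.\label{H}
\end{gather}
\end{lemma}
\begin{proof}
Suppose that $h\in\{\hat f,\hat g\}$ satisfies $|h|\ls\e_*m\jb\xi^{C-N}$, where $m\gtrsim(t\jb\xi)^{-C}$. We claim that
$e^{sW}|h|\ls\e_*m\jb\xi^{-20}$.
If $\jb\xi\le t^\delta$, then $W\le1$ and this is clear. Otherwise Lemma \ref{lem-high} gives $|h|\ls\e_*m\jb\xi^{C/\delta}e^{-\sqrt sW}$. We take the geometric mean of the two bounds with weights $1-\sqrt s$ and $\sqrt s$. The claim follows for $N$ large in terms of $s$ and $\delta$.

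The choice $h=\hat f$, $m=a$ gives \eqref{lip}, by \eqref{BS} and $\int Q^{\alpha-2}dk\ls t^{-1}$. By \eqref{low} and \eqref{a} we may also take $m=t^{C\delta}a\Lambda^{-1}$ for $\hat f$, and $m=t^{C\delta}a(Q\Lambda)^{-1}$ for $\hat g$. Hence $H\ls\e_*t^{C\delta}Q^\alpha\Lambda^{-1}\jb\xi^{-19}$. To obtain \eqref{H}, use $Q\le t\jb k$ and
\begin{align*}
Q^{1+\alpha}\Lambda^{-1}\ls(\nu t)^{-\frac{1+\alpha}2}\ls\frac{\nu^\beta}{\nu t}\ls\frac{t^{-\beta}}{\nu t},
\end{align*}
which holds because $\nu t\le2\nu^\kappa$.
\end{proof}

\subsection{The energy estimate}
\begin{lemma}\label{lem-energy}
We have $\mathcal H\ls\e t^8$.
\end{lemma}
\begin{proof}
Let
\begin{align*}
\mathcal D=\frac1t\int w(1+t^{-\delta}r)\big(|A\hat f|^2+|B\hat g|^2\big)d\xi.
\end{align*}
The diffusion terms have a good sign, and the buoyancy term contributes at most $\int\frac{|k|}D|A\hat f||B\hat g|\,d\xi$. Lemma \ref{lem-dt}, \eqref{br}, \eqref{err} and $W\le c_0/(\nu t)$ give
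\begin{align}\label{en}
\frac12\frac d{dt}\mathcal H^2+\frac\delta{64}\mathcal D\le\frac8t\mathcal H^2+|\mathcal R|+O(\e)\mathcal H,
\end{align}
where
\begin{align*}
\mathcal R=\operatorname{Re}\iint_{|\xi'|\le|\xi_1|}(\xi'\times\xi_1)\Big[A^2\overline{\hat f}\,(\hat\phi'\hat f_1-\hat\phi_1\hat f')+B^2\overline{\hat g}\,(\hat\phi'\hat g_1-\hat\phi_1\hat g')\Big]d\xi\,d\xi_1.
\end{align*}
By \eqref{data} and \eqref{en}, it suffices to prove $|\mathcal R|\ls\e_*\mathcal D$. Put $V=A\ff+B|\hat g|$ and $Y=\sqrt{wr}\,V$, so that
\begin{align}\label{VY}
\|\sqrt wV\|_{L^2}^2\ls t\mathcal D,\qquad\|Y\|_{L^2}^2\ls t^{1+\delta}\mathcal D.
\end{align}
We shall first show that $|\mathcal R|\ls\e_*\mathcal D+\mathcal I$, where
\begin{align*}
\mathcal I=\iint_{|\xi'|\le|\xi_1|}|\xi'\times\xi_1|\,\frac{H'}{P'}\,\frac{r_1^{3/2}}{r^{1/2}}\,\frac{VV_1}{\sqrt{PP_1}}\,d\xi\,d\xi_1.
\end{align*}
Let $\mathcal T$ be the part of $\{|\xi'|\le|\xi_1|\}$ where $4P'\le\min\{P,P_1\}$. Outside $\mathcal T$ we have $P_1\le5P'$.

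\textbf{Step 1: The terms $\hat\phi'\hat f_1$ and $\hat\phi'\hat g_1$ on $\mathcal T$.} The set $\mathcal S=\mathcal T\cap\{|\xi'|\le|\xi|\}$ is symmetric under $\xi\leftrightarrow\xi_1$. Under this exchange $\xi'\times\xi_1=\xi\times\xi_1$ changes sign, and $\hat\phi'$ is conjugated because $\phi$ is real. So on $\mathcal S$ we may replace $A^2$ by $\frac12(A^2-A_1^2)$, and likewise for $B$. We apply Lemma \ref{lem-comm} and $|\xi'\times\xi_1|\le|\xi'||\xi|$. By \eqref{lip} and \eqref{VY}, the term $w|\xi'|/\jb\xi$ contributes at most a constant times
\begin{align*}
\iint|\xi'|^2e^{sW'}|\hat\phi'|\sqrt{ww_1}\,VV_1\,d\xi\,d\xi_1\ls\e_*\mathcal D.
\end{align*}
The term $P'/P$ contributes $O(\mathcal I)$, since $e^{sW'}|\hat\phi'|\ls H'P'^{-2}$ and $r\approx r_1\ge1$.

On $\mathcal T\setminus\mathcal S$ we have $|\xi|<|\xi'|\le|\xi_1|\le2|\xi'|$. Hence $W\le W_1$, $D_1\ls\jb{\xi'}D$ and $|\xi'\times\xi_1|\le|\xi'|^2$. The contribution is $\ls\iint\jb{\xi'}^4|\hat\phi'|VV_1\ls\e_*\mathcal D$.

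\textbf{Step 2: The other terms.} Outside $\mathcal T$, Lemma \ref{lem-null} bounds $|\hat\phi'\hat f_1-\hat\phi_1\hat f'|$ by a constant times $PP'^{-1}P_1^{-2}\ff'\ff_1$. On $\mathcal T$ the same bound holds for $|\hat\phi_1\hat f'|$, as $P\ge P'$. What remains is $\hat\phi_1\hat g'$ everywhere, and $\hat\phi'\hat g_1$ outside $\mathcal T$. By \eqref{sub} and $D=rP$, the weights in these three cases satisfy
\begin{align*}
\frac A{A_1}\,\frac{P\,\ff'}{P'P_1^2}&\ls\frac{H'}{P'}\,\frac{r_1^{3/2}}{r^{3/2}}\,\frac1{\sqrt{PP_1}},\\
\frac B{A_1}\,\frac{|\hat g'|}{P_1^2}&\ls\frac{H'}{P'}\,\frac{r_1^{3/2}}{r^{1/2}}\,\frac1{\sqrt{PP_1}},\\
\frac B{B_1}\,\frac{\ff'}{P'^2}&\ls\frac{H'}{P'}\,\frac{r_1^{1/2}}{r^{1/2}}\,\frac1{\sqrt{PP_1}}\qquad\text{if }P_1\le5P'.
\end{align*}
Since $r,r_1\ge1$, all these terms contribute $O(\mathcal I)$.

\textbf{Step 3: Estimate of $\mathcal I$.} Write $\mathcal I=t^{-1}\iint\mathcal KYY_1$, with
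\begin{align*}
\mathcal K=\mathbf 1_{|\xi'|\le|\xi_1|}\frac{t|\xi'\times\xi_1|}{\sqrt{ww_1}}\,\frac{H'}{P'}\,\frac{r_1}r\,\frac1{\sqrt{PP_1}}.
\end{align*}
By \eqref{VY}, it suffices to show that $\mathcal K$ has operator norm $\ls\e_*t^{-\delta}$. From \eqref{KP}, \eqref{slow} and $P\le P_1+P'$ we get
\begin{align}\label{rK}
\frac{r_1}r\ls\jb{\xi'}\Big(1+\frac{P'}{P_1}\Big),\qquad K_1\ls\jb{\xi'}\sqrt{PP_1}.
\end{align}
Next, $t|\xi'\times\xi_1|=|\eta'\zeta_1-\zeta'\eta_1|\le\jb{\xi'}P_1+P'\jb{\xi_1}$. Outside $\mathcal T$ the first term is at most five times the second. On $\mathcal T$ we have $P\approx P_1$ and $r_1/r\ls\jb{\xi'}$. Therefore
\begin{align*}
\mathcal K\ls\jb{\xi'}^2\frac{H'}{P'}+\mathcal K_0,\qquad\mathcal K_0:=\jb{\xi'}^2H'\,\Gamma_1\frac{r_1}r\,\frac1{\sqrt{PP_1}}.
\end{align*}
By \eqref{H}, the first term is $\ls\e_*t^{\alpha+C\delta}\mathcal K_a$.

\emph{Case 1: $\xi_1$ is not truncated.} Then $\Gamma_1\ls t^\delta(tK_1)^{1-s}$. Since $s>\frac12$ and $P_1\gtrsim K_1\ge1$,
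\begin{align*}
\Gamma_1\frac{r_1}r\le\Gamma_1+\frac{\Gamma_1^2}{P_1}\ls t^{2-2s+2\delta}\Big(1+\frac{K_1}t\Big).
\end{align*}
We use the first bound in \eqref{H}, then \eqref{rK} and $t^{-1}\ls\jb{\xi'}/P'$. This gives
\begin{align*}
\mathcal K_0\ls\e_*t^{\alpha+2-2s+C\delta}(\mathcal K_a+\mathcal K_b).
\end{align*}

\emph{Case 2: $\xi_1$ is truncated.} Then $\Gamma_1\ls\nu t^2K_1$, so $\Gamma_1r_1/r\ls\nu t^2\jb{\xi'}(K_1+P')$ by \eqref{rK} and \eqref{KP}. The second bound in \eqref{H} and \eqref{rK} give
\begin{align*}
\mathcal K_0\ls\e_*t^{1-\beta+C\delta}(\mathcal K_a+\mathcal K_b).
\end{align*}

By Lemma \ref{lem-ker}, the norm of $\mathcal K$ is $\ls\e_*t^{C\delta}(t^{\alpha+1-2s}+t^{-\beta})\ls\e_*t^{-\delta}$. This is the step that requires $\alpha<2s-1$, that is, $\gamma>\frac23(1-s)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-boot}}
In view of Lemmas \ref{lem-sharp} and \ref{lem-energy}, it remains to return to the original unknowns. By \eqref{ext} and $t\le2/\nu$, the contributions of $(1-\chi)(\om,\theta)$ and $u-\tilde u$ are negligible in all the estimates.

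For $\pm y\ge1-4d$, the function $\tilde\psi_k$ is a multiple of $\sinh k(1\mp y)$. Hence $|\tilde u^{(j)}_k|$ and $|(\pa_y+ikt)\tilde u^{(j)}_k|$ decrease towards the walls. It thus suffices to bound them for $|y|\le1-2d$, where $\tilde u$ is given by $(\pa_y-t\pa_z,-\pa_z)\phi$.

Put $\bar a=t^\kappa+\nu^{\gamma-\kappa}t/L$. Then $a\ls\bar a\jb{Lk}$ and $\jb{Lk}^2\le\jb k^2\Lambda$. By \eqref{low} and \eqref{BS},
\begin{align*}
\hat f\la\e\bar a\jb{Lk}^{-3},\qquad\hat g\la\e\nu^\gamma\jb{Lk}^{-4},\qquad(P+t|k|)\hat\phi\la\e aQ^{-1}\jb{Lk}^{-4}.
\end{align*}
We integrate in $\xi$ and use $a/Q\le Q^{\kappa-1}+\nu^{\gamma-\kappa}$ to obtain
\begin{gather*}
\|\om\|_{L^2}\ls\e t^{C\delta}\bar aL^{-\frac12},\qquad\|\theta\|_{L^2}+\|g\|_{H^1}\ls\e t^{C\delta}\nu^\gamma L^{-\frac12},\\
\|u^{(1)}\|_{L^\infty}+t\|u^{(2)}\|_{L^\infty}\ls\e t^{C\delta-1}\bar a.
\end{gather*}
Since $t/L\le\min\{t,\nu^{-\frac13}\}$, we have $\bar a\le2t^\alpha$. So $\|u^{(2)}\|_{L^\infty}\ls\e t^{\alpha-2+C\delta}$, which is integrable. Also $\bar a\ls t^{\kappa/\gamma}(1+\nu^\gamma t/L)$, which gives the three decay estimates of Theorem \ref{th1}. Finally, $a/Q\ls|kt|^{-\frac{1-\alpha}4}$, so the $H^1$ norm of $\tilde u$ in the moving frame is $\ls\e t^{C\delta-\frac{1-\alpha}4}\ls\e$. As $t^{C\delta}\nu^\gamma\ls1$, we conclude that $\mathcal N\ls\e$.\qed

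\begin{remark}\label{rem-large}
Let $\om^{in}=0$ and $\theta^{in}=\nu^\gamma\theta_0$, where $\theta_0\ne0$ is supported in $\mathcal O$ and $\|\theta_0\|_{\mathcal G}<\infty$. For small $\nu$, apply this section with an exponent $\tilde\gamma\in(\frac23(1-s),\gamma)$, with $\e\approx\nu^{\gamma-\tilde\gamma}$ and with $2\kappa<\gamma-\tilde\gamma$. Take $t=\nu^{-\frac13}$ and $\xi$ in a bounded set. By \eqref{NL} and \eqref{err}, the nonlinear and error terms contribute $O(\e^2\nu^{\tilde\gamma-\frac13-2\kappa})=o(\nu^{\gamma-\frac13})$ to $\hat f(t,\xi)$. The linear term is $-ik\hat g(1,\xi)$ times a positive factor comparable to $t$. Hence $\|\om(t)\|_{L^2}\gtrsim\nu^{\gamma-\frac13}$.
\end{remark}

\section{\texorpdfstring{Estimates for the system \eqref{bou} in the case $t>T_*$}{Estimates in the long-time regime}}\label{s-long}
In this section time norms are taken over $(T_*,\infty)$. For a small $c>0$, let
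\begin{gather*}
\ell_k=\nu+\nu^{\frac13}|k|^{\frac23}+\nu k^2,\qquad\mathsf e=e^{2c\nu(t-T_*)},\\
\|h\|_{X_k}=\|\mathsf eh\|_{L^\infty_tL^2_y}+\ell_k^{\frac12}\|\mathsf eh\|_{L^2_tL^2_y}.
\end{gather*}
We use the following result, which is the case $k=1$ of \cite[Lemma 6.3]{CLWZ}. With Dirichlet conditions on $(-1,1)$, and for all sufficiently small $b>0$,
\begin{align}\label{semi}
\|e^{t(b\pa_y^2\pm iy)}\|_{L^2\to L^2}\le C_2e^{-c_2b^{1/3}t},\qquad t\ge0,
\end{align}
with absolute constants $C_2,c_2>0$. The superposition in time in the next proof follows \cite{WZ,CJLM}.

\begin{lemma}\label{lem-lin}
Let $\tilde\nu\in\{\nu,\mu\}$ and $k\in\R$. If $\pa_th+ikyh-\tilde\nu(\pa_y^2-k^2)h=G_0+\pa_yG_1$ and $h(\pm1)=0$, then
\begin{align*}
\|h\|_{X_k}\ls\|h(T_*)\|_{L^2_y}+\ell_k^{-\frac12}\|\mathsf eG_0\|_{L^2_tL^2_y}+\nu^{-\frac12}\|\mathsf eG_1\|_{L^2_tL^2_y}.
\end{align*}
\end{lemma}
\begin{proof}
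The homogeneous flow decays like $e^{-c_3\ell_kt}$ for some $c_3>0$. For $|k|\ls\nu$ this follows from the Poincar\'e inequality. Otherwise it follows from \eqref{semi} with $b=\tilde\nu/|k|$, after rescaling time. This controls the contribution of $h(T_*)$.

Split $(T_*,\infty)$ into consecutive intervals $I_j$ of length $\ell_k^{-1}$, and let $h^j$ be the response to the force restricted to $I_j$. The energy inequality on $I_j$, followed by the homogeneous decay, gives for $n\ge j$
\begin{align*}
\sup_{I_n}\|h^j\|_{L^2_y}\ls e^{-c_3(n-j)}\big(\ell_k^{-\frac12}\|G_0\|_{L^2(I_j;L^2_y)}+\nu^{-\frac12}\|G_1\|_{L^2(I_j;L^2_y)}\big).
\end{align*}
The weight $\mathsf e$ grows by at most $e^{2c}$ on each interval. For $4c\le c_3$, Young's inequality for sequences finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Only the times $t>T_*$ remain. Define the following functions of $k$:
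\begin{gather*}
E=\|\om_k\|_{X_k},\qquad\Theta=\|\theta_k\|_{X_k},\qquad\varrho=\min\{(|k|/\nu)^{\frac13},\nu^{-\frac12}\},\qquad m=1+|k|/\nu,\\
F=E+\varrho\Theta,\qquad U=\nu^{-\frac23}F+\nu^{-1}\Theta.
\end{gather*}
A superscript $0$ means that the $X_k$ norm is replaced by the $L^2_y$ norm at time $T_*$.

\textbf{Step 1: The data.} At $t=T_*$ we have $a\ls m$ and $\jb{Lk}\gtrsim\nu^{\frac32\kappa}m$. By \eqref{low}, $\|f_k\|_{L^2_y}+\nu^{-\gamma}\|g_k\|_{L^2_y}\ls\e\nu^{-C\kappa}m^{-3}$. Together with \eqref{ext}, this gives
\begin{align}\label{late0}
\|mF^0\|_{L^q}+\nu^{-\gamma}\|m\Theta^0\|_{L^q}\ls\e\nu^{\frac1q-C\kappa},\qquad q=1,2.
\end{align}
In particular, $\|mU^0\|_{L^1}\ls\e\nu^{\gamma-C\kappa}\le\e$.

\textbf{Step 2: The iteration.} For $h\in\{\om,\theta\}$, write $u\cdot\na h=\pa_x(u^{(1)}h)+\pa_y(u^{(2)}h)$. We use the standard elliptic bounds
\begin{align*}
\|u^{(1)}_l\|_{L^\infty_y}\ls\jb l^{-\frac12}\|\om_l\|_{L^2_y},\qquad\|u^{(2)}_l\|_{L^\infty_y}\ls|l|\jb l^{-\frac32}\|\om_l\|_{L^2_y},
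\end{align*}
and the inequalities $\ell_k\ls\max\{\ell_l,\ell_{k-l}\}$ and $|k|/\ell_k\le\varrho\le\nu^{-\frac12}$. They give
\begin{align*}
|k|\ell_k^{-\frac12}\|\mathsf eu^{(1)}_lh_{k-l}\|_{L^2_tL^2_y}+\nu^{-\frac12}\|\mathsf eu^{(2)}_lh_{k-l}\|_{L^2_tL^2_y}\ls\nu^{-\frac23}\tilde E(l)\|h_{k-l}\|_{X_{k-l}},
\end{align*}
where $\tilde E(l)=\jb l^{-\frac12}E(l)$. By Lemma \ref{lem-lin},
\begin{align*}
\Theta\ls\Theta^0+\nu^{-\frac23}\tilde E*\Theta,\qquad E\ls E^0+\varrho\Theta+\nu^{-\frac23}\tilde E*E.
\end{align*}
The function $\varrho$ is subadditive and $\varrho\tilde E\le\nu^{-\frac13}E$. Hence
\begin{align*}
\Theta\ls\Theta^0+U*\Theta,\qquad F\ls F^0+U*F,\qquad U\ls U^0+U*U.
\end{align*}
The weight $m$ is submultiplicative and $\|mU^0\|_{L^1}\ls\e$. These bilinear bounds therefore make the Duhamel iteration a contraction for the norm $\|mU\|_{L^1}$. They also show that \eqref{late0} holds with $F,\Theta$ in place of $F^0,\Theta^0$. By uniqueness, the limit is our solution.

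\textbf{Step 3: Conclusion.} We have proved that, for $t\ge T_*$,
\begin{align*}
\|(\om,\nu^{-\gamma}\theta)\|_{L^2}+\nu^{-1}\|\pa_x(\om,\nu^{-\gamma}\theta)\|_{L^2}&\ls\e\nu^{\frac12-C\kappa}e^{-2c\nu t},\\
\|u^{(1)}\|_{L^\infty}+\nu^{-1}\|u^{(2)}\|_{L^\infty}&\ls\e\nu^{1-C\kappa}e^{-2c\nu t}.
\end{align*}
Since $\nu^{-C\kappa}\le t^\sigma$ and $\nu L\ls\jb{\nu t}^{\frac32}$, the three decay estimates follow. These bounds also control every part of $\mathcal N$ except $\|\pa_y\theta\|_{L^2}$, which is $O(\e)$ at time $T_*$ because $\mathcal N(T_*)\ls\e$. Testing the temperature equation with $\pa_y^2\theta$ gives
\begin{align*}
\tfrac d{dt}\|\pa_y\theta\|_{L^2}^2\ls(1+\nu^{-1}\|u\|_{L^\infty}^2)\|\na\theta\|_{L^2}^2\ls\|\na\theta\|_{L^2}^2.
\end{align*}
Finally, $\int_{T_*}^\infty\|\na\theta\|_{L^2}^2dt\ls\nu^{-1}\|\theta(T_*)\|_{L^2}^2\ls\e^2$. Thus $\mathcal N\ls\e$ for all times.
\end{proof}

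\section{Instability above the logarithmic scale}\label{s-inst}
We return to the initial time $t=0$ and write $Z=\pa_y+t\pa_x$. Constants may now depend on $\theta_0$.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $T=\nu^{-\frac14}$ and $R=\nu^{-\frac1{100}}$, and suppose that $\mathcal N\le R$ on $[0,T]$. We follow the moment $\int yh$ of $h=\theta^3$. The cube is chosen because it has no diffusive flux through the walls.

\textbf{Step 1: Consequences of $\mathcal N\le R$.} We have $\|\theta\|_{L^1}+\|\theta\|_{L^\infty}\ls1$, $\|Zh\|_{L^2}\ls R$ and $\|\na(u,\theta)\|_{L^2}\ls\jb tR$. The Sobolev inequality in the moving frame gives $\|u\|_{L^q}\ls R$ for each $2\le q<\infty$. By \eqref{L4}, $\|u\|_{W^{1,4}}\ls\nu^{-1}$, so
\begin{align*}
\|u\|_{L^\infty}\ls\|u\|_{L^{60}}^{\frac{15}{16}}\|u\|_{W^{1,4}}^{\frac1{16}}\ls R\nu^{-\frac1{16}}.
\end{align*}
Moreover,
$-tu^{(2)}=\int_{-1}^yZu^{(1)}dy-u^{(1)}+u^{(1)}|_{y=-1}$.
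The trace inequality in the moving frame therefore gives $\jb t\|u^{(2)}\|_{L^2}\ls R$.

We next claim that
\begin{align}\label{osc}
\|\pa_y\Psi\|_{L^2}+\jb t\|\pa_x\Psi\|_{L^2}\ls R\quad\Longrightarrow\quad\Big|\int hZ\Psi\Big|\ls R^2\jb t^{-\frac14}.
\end{align}
Let $\Pi$ be the projection onto $|k|\le k_0$. In the moving frame, the extension of $h$ by zero satisfies $|\hat h|\ls1$ and $\|\eta\hat h\|_{L^2}\ls R$. Splitting at $|\eta|=k_0^{-1/3}$ gives $\|\Pi h\|_{L^2}\ls Rk_0^{1/3}$. Hence
\begin{align*}
\Big|\int hZ\Psi\Big|\le\|\Pi h\|_{L^2}\|Z\Psi\|_{L^2}+\|Zh\|_{L^2}\|(1-\Pi)\Psi\|_{L^2}\ls R^2\Big(k_0^{\frac13}+\frac1{k_0\jb t}\Big).
\end{align*}
The choice $k_0=\jb t^{-\frac34}$ proves \eqref{osc}. Note that \eqref{osc} applies to $\Psi=\psi$.

\textbf{Step 2: The pressure.} With $D_t=\pa_t+y\pa_x+u\cdot\na$, and with $p$ now the pressure perturbation,
\begin{align}\label{mom}
D_tu+(u^{(2)},0)+\na p=\nu\Delta u+\theta e_2.
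\end{align}
Thus $\Delta p=\pa_y\theta-2\pa_xu^{(2)}-\pa_i\pa_j(u^{(i)}u^{(j)})$, and $\pa_yp=0$ on the walls. Let $\mathsf N_k$ and $\mathsf D_k$ be the Neumann and Dirichlet inverses of $k^2-\pa_y^2$. We have $\pa_y\mathsf N_k=\mathsf D_k\pa_y$, and $\mathsf N_k\pa_y=\pa_y\mathsf D_k$ on functions vanishing at $\pm1$. So $p=p^a+p^b+p^c$, where
\begin{align*}
p^a_k&=-\pa_y\mathsf D_k\theta_k+2k^2\mathsf N_k\psi_k,\qquad p^b_k=-k^2\mathsf N_k\big(|u^{(1)}|^2\big)_k,\\
p^c_k&=2ik\pa_y\mathsf D_k\big(u^{(1)}u^{(2)}\big)_k+(k^2\mathsf N_k-1)\big(|u^{(2)}|^2\big)_k.
\end{align*}
The operators $k^2\mathsf N_k$, $k^2\mathsf D_k$, $\jb k\pa_y\mathsf D_k$, $\pa_y^2\mathsf D_k$ and $\pa_y\mathsf D_k\pa_y$ are bounded on $L^2_y$, uniformly in $k$. Writing $t\pa_x\theta=Z\theta-\pa_y\theta$, we see that \eqref{osc} applies to $p^a$. Also
\begin{align*}
\|p^c\|_{L^2}\ls\|u\|_{L^6}^{\frac32}\|u^{(2)}\|_{L^2}^{\frac12}\ls R^2\jb t^{-\frac12}.
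\end{align*}

For $p^b$, note that $e^{ikty}(|u^{(1)}|^2)_k$ has $W^{1,1}_y$ norm $\ls R^2$. The kernel of $k^2\mathsf N_k$ is positive, $O(\jb k)$, and monotone on each side of the diagonal. One integration by parts gives $|p^b_k|\ls R^2\jb k/\jb{kt}$, which we use for $|k|\le\jb t$. For larger $|k|$ we use $\||\pa_x|^{\frac12}|u^{(1)}|^2\|_{L^2}\ls R^2$, which follows from $H^1\cdot H^1\subset H^{\frac12}$ in the moving frame. Hence $\|p^b\|_{L^2}\ls R^2\jb t^{-\frac12}$. Moving $Z$ onto $h$ in the terms with $p^b$ and $p^c$, we conclude that
\begin{align}\label{small}
\Big|\int hZ\psi\Big|+\Big|\int hZp\Big|\ls R^3\jb t^{-\frac14}.
\end{align}

\textbf{Step 3: The virial identity.} Let $\mathsf v=tu^{(1)}+u^{(2)}=tZ\psi+(1+t^2)u^{(2)}$. By \eqref{mom}, $D_t\mathsf v=\theta+Z(\psi-p)+\nu\Delta\mathsf v$. Also $D_th=\mu\Delta h-6\mu\theta|\na\theta|^2$, and $h=\pa_yh=0$ on the walls. Therefore
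\begin{align*}
\frac d{dt}\int\mathsf vh=\|\theta\|_{L^4}^4+\int hZ(\psi-p)-(\nu+\mu)\int\na\mathsf v\cdot\na h-6\mu\int\mathsf v\theta|\na\theta|^2.
\end{align*}
By Step 1, the last two terms are $O(\nu^{\frac{15}{16}}T^3R^3)=O(R^3\jb t^{-\frac14})$. The same bound holds for $\|\theta\|_{L^4}^4-\|\theta^{in}\|_{L^4}^4=O(\nu T^3R^2)$. Using \eqref{small} we get, for $1\le t\le T$,
\begin{align*}
\int\mathsf vh=t\|\theta^{in}\|_{L^4}^4+O(R^3t^{\frac34}),\qquad\text{and so}\qquad\int u^{(2)}h=\frac{\|\theta^{in}\|_{L^4}^4}t+O(R^3t^{-\frac54}).
\end{align*}
On the other hand,
\begin{align*}
\frac d{dt}\int yh=\int u^{(2)}h-6\mu\int y\theta|\na\theta|^2,\qquad\Big|\int yh\Big|\le\|\theta^{in}\|_{L^3}^3.
\end{align*}
Integration over $[T^{\frac12},T]$ yields
\begin{align*}
\tfrac18|\ln\nu|\,\|\theta^{in}\|_{L^4}^4-2\|\theta^{in}\|_{L^3}^3\ls R^3T^{-\frac18}=\nu^{\frac1{800}}.
\end{align*}
By the assumption on $\vartheta$, the left side is at least $\|\theta^{in}\|_{L^3}^3\gtrsim|\ln\nu|^{-3}$. This is impossible for small $\nu$.
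\end{proof}

\appendix
\section{Elliptic estimate}
Localizing the Green function by Gevrey cutoffs is a device used in \cite{IJ}. We need the following form, which isolates the principal part and is uniform down to $k=0$.

\begin{lemma}\label{lem-ell}
Let $h\in L^2(\Omega)$ be supported in $|y|\le1-4d$, and let $\Psi=\tilde\chi\Delta^{-1}h$. With $P=\jb{k,\zeta}$ and some $c>0$,
\begin{align*}
|\hat\Psi(k,\zeta)+P^{-2}\hat h(k,\zeta)|\ls P^{-3}\Big(|\hat h(k,\zeta)|+\int e^{-c|\zeta-\tau|^{\bar s}}|\hat h(k,\tau)|\,d\tau\Big).
\end{align*}
\end{lemma}
\begin{proof}
Let $\chi_0$ be a cutoff of Gevrey class $1/\bar s$, equal to $1$ for $|y|\le1-4d$ and supported in $|y|\le1-3d$. We use the following fact, in one or two variables. If such a cutoff is multiplied by a function that is holomorphic and bounded in a fixed complex neighborhood of its support, then the Fourier transform of the product is $O(e^{-2c|\cdot|^{\bar s}})$.

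Suppose first that $k^2+\zeta^2\ge1$. We have $-(k^2+\zeta^2)\hat\Psi=\hat h+\hat G$, where $G=[\Delta,\tilde\chi]\Delta^{-1}h$ is supported in $1-2d\le|y|\le1-d$. For $y\ge1-2d$,
\begin{align*}
(\Delta^{-1}h)_k(y)=-\int\frac{\sinh k(1-y)\,\sinh k(1+\tilde y)}{k\sinh2k}\,\chi_0(\tilde y)h_k(\tilde y)\,d\tilde y,
\end{align*}
and a symmetric formula holds near the lower wall. The fraction is entire in $(y,\tilde y)$. It is $O(e^{-d|k|/2})$ when $y$ and $\tilde y$ are within complex distance $d/4$ of $[1-2d,1-d]$ and $[-1+3d,1-3d]$ respectively. Hence
\begin{align*}
|\hat G(k,\zeta)|\ls e^{-d|k|/2}\int e^{-2c|\zeta|^{\bar s}-2c|\tau|^{\bar s}}|\hat h(k,\tau)|\,d\tau
\end{align*}
for a small $c$. Since $(k^2+\zeta^2)^{-1}-P^{-2}=O(P^{-4})$, the claim follows.

Now let $k^2+\zeta^2\le1$. Then $\hat\Psi(k,\zeta)=\int\chi_0\,q\,h_k\,dy$, where $(\pa_y^2-k^2)q=\tilde\chi e^{-i\zeta y}$ and $q(\pm1)=0$. For $|y|\le1-2d$, the function $q$ solves $\pa_y^2q-k^2q=e^{-i\zeta y}$ with bounded Cauchy data at $y=0$. It therefore agrees there with an entire function that is locally bounded, uniformly in $(k,\zeta)$. By Parseval's identity, $|\hat\Psi(k,\zeta)|\ls\int e^{-2c|\tau|^{\bar s}}|\hat h(k,\tau)|\,d\tau$. This suffices, since $P\approx1$.
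\end{proof}

\end{document}
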